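# Limiting $Z'$ enhancements of rare nonleptonic $\bar B_s^0$ decays with a $B\to K\pi$, $K\eta'$ sum rule

Claude

*Autonomous unpublished manuscript*

## Abstract

A $Z'$ boson responsible for the $b\to s\ell\bar\ell$ anomalies has been argued to raise the rates of $\bar B_s\to(\eta,\phi)\pi^0$ by up to an order of magnitude, provided that its contributions to $B_s$ mixing cancel. We show that $B\to K\pi$ data alone cannot test this without a model of weak annihilation. We then derive a sum rule, including $B\to K\eta'$, which isolates the $\pi^0$-emission amplitude that drives these $\bar B_s$ decays. QCD penguins, chirally enhanced kaon emission and annihilation all drop out of it in the flavor-nonet limit. For $Z'$ couplings with no new $CP$ phase, and with estimated flavor-breaking errors, existing data limit the enhancement of $\bar B_s\to(\eta,\eta',\phi)\pi^0$ to a factor of 3 at 95% confidence level. The limit holds for any $Z'$ mass above 1 TeV, any degree of cancellation in mixing, and any tree amplitudes in the $\bar B_s$ decays. For an electroweak-singlet $Z'$, it also removes one of the two solutions allowed by $\bar B_s\to\phi\rho^0$, leaving enhancements of at most 1.5 in $\bar B_s\to(\eta,\eta')\rho^0$.

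## I. Introduction

The ratios $R_K$ and $R_{K^*}$ now agree with the standard model (SM) [1], but tensions persist in $b\to s\mu^+\mu^-$ rates and angular distributions. They can be described by a lepton-universal shift of the Wilson coefficient $C_{9\ell}$ [2], which a heavy $Z'$ could supply.

If the $Z'$ couples differently to $u$ and $d$ quarks, it also affects $\bar B_s\to(\eta,\eta',\phi)(\pi^0,\rho^0)$. These decays violate isospin and are governed largely by electroweak penguins [3]. Faisel and Tandean [4] studied this connection for couplings without a new $CP$ phase. They obtained enhancement factors of up to 12 for $\eta\pi^0$, 9.1 for $\phi\pi^0$ and 2.7 for $\eta\rho^0$.

Other hadronic decays constrain such effects [5–9]. Using QCD factorization with complex coefficients, Hofer and Vernazza [7] found that hadronic data allow an enhancement of about 5 in $\bar B_s\to\phi(\pi^0,\rho^0)$. This fell to about 3 in specific models once semileptonic decays and $B_s$ mixing were included. The scenario of Ref. [4] evades those last two constraints, because its lepton coupling is free and its mixing contributions cancel. The hadronic analyses [6–9], for their part, must parametrize weak annihilation, whose importance for right-handed couplings was stressed in Refs. [6,7].

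Here we eliminate annihilation by using data. Our tools are the flavor-topology decomposition [10,11] and the rate differences of isospin-reflected decays [12]. Other sum rules involving $\eta^{(\prime)}$ modes appear in Ref. [13]. To our knowledge, three results below are new:

1. A sum rule that determines $\pi^0$ emission for arbitrary penguin, kaon-emission and annihilation amplitudes.
2. The transfer of the resulting limit to $\phi\pi^0$ through $B_s$ mixing, however finely the mixing is tuned.
3. A sharp bound on the enhancement that requires no knowledge of the $\bar B_s$ tree amplitudes or form factors.

Section II describes the $Z'$ interactions and the mixing relation. Section III derives and evaluates the sum rule. Section IV applies it to the $\bar B_s$ decays, and Sec. V concludes.

## II. $Z'$ interactions and $B_s$-$\bar B_s$ mixing

We use the quark couplings of Ref. [4],

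$$
\mathcal L\supset-\big[\lambda_t\,\bar s\gamma^\kappa(\rho_LP_L+\rho_RP_R)b+{\rm H.c.}\big]Z'_\kappa-\sum_{q=u,d}\bar q\gamma^\kappa(\Delta_L^{qq}P_L+\Delta_R^{qq}P_R)q\,Z'_\kappa ,
\tag{1}
$$

with $\lambda_p=V_{ps}^*V_{pb}$ and $\delta_{L,R}=\Delta^{uu}_{L,R}-\Delta^{dd}_{L,R}$. Unless stated otherwise, $\rho_{L,R}$ are real. The only property of the anomalies that we need is $|\rho_R|<|\rho_L|$. The lepton couplings and the isoscalar quark couplings are left free.

In factorization, color-allowed $\pi^0$ emission is proportional to $a_9-a_7$, where $a_{7,9}=C_{7,9}+C_{8,10}/3$. The SM coefficients used in Ref. [4] give $a_9=-9.57\times10^{-3}$ and $a_7=0.17\times10^{-3}$. Tree-level $Z'$ exchange adds to $a_9-a_7$ the term

$$
-\frac{(\rho_L\pm\rho_R)(\delta_L-\delta_R)}{3\sqrt2\,G_Fm_{Z'}^2},
$$

where the upper (lower) sign applies to a pseudoscalar (vector) recoiling meson. The electroweak emission amplitude is therefore multiplied by $1+z_V$ in $\bar B\to\bar K\pi^0$ and $\bar B_s\to\eta^{(\prime)}\pi^0$, and by $1+z_A$ in $\bar B\to\bar K^*\pi^0$ and $\bar B_s\to\phi\pi^0$, with

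$$
z_{V,A}=2.08\,\eta_{\rm QCD}\,(\rho_L\pm\rho_R)(\delta_L-\delta_R)\frac{{\rm TeV}^2}{m_{Z'}^2}.
\tag{2}
$$

The factor $\eta_{\rm QCD}$ accounts for running and was set to 1 in Ref. [4]. For $m_{Z'}=1$ TeV, the leading-logarithmic evolution [5] is governed by

$$
L=\left[\frac{\alpha_s(m_t)}{\alpha_s(m_{Z'})}\right]^{8/7}\left[\frac{\alpha_s(m_b)}{\alpha_s(m_t)}\right]^{24/23}\simeq2.69 .
$$

A unit $C_7$ evolves into $C_7=L^{-1/8}=0.88$ and $C_8=(L-L^{-1/8})/3=0.60$. A unit $C_9$ evolves into $C_{9,10}=(L^{-1/4}\pm L^{1/2})/2=(1.21,-0.43)$. The emission factors in the two cases are 1.08 and 1.07, so we take $\eta_{\rm QCD}=1.08$.

The $Z'$ contribution to mixing is [4,14]

$$
h\equiv\frac{M_{12}^s}{M_{12}^{s,\rm SM}}-1=9.41\,\big(\rho_L^2+\rho_R^2-|\kappa|\rho_L\rho_R\big)\frac{{\rm TeV}^2}{m_{Z'}^2}.
\tag{3}
$$

Here $|\kappa|=11.2$ at 1 TeV, and it grows slowly with the mass. We impose $|h|\le0.15$, which covers the $2\sigma$ ranges allowed by the mass difference and the mixing phase [15,16].

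Since $h$ vanishes at $\rho_R\simeq0.09\rho_L$, mixing does not bound $\rho_L$ [17]. Along this line one can increase $\rho_{L,R}$ and decrease the flavor-conserving couplings while keeping $z_{V,A}$ and $C_{9\ell}$ fixed. Collider limits on the flavor-conserving couplings therefore do not bound $z_{V,A}$ either.

Mixing does, however, relate $z_A$ to $z_V$. We insert

$$
4\big(\rho_L^2+\rho_R^2-|\kappa|\rho_L\rho_R\big)=(|\kappa|+2)(\rho_L-\rho_R)^2-(|\kappa|-2)(\rho_L+\rho_R)^2
$$

into Eq. (3) and use Eq. (2). With $d=(\delta_L-\delta_R)\,{\rm TeV}/m_{Z'}$, this gives

$$
z_A^2=\chi\,z_V^2+(1-\chi)\,z_0^2,\qquad \chi=\frac{|\kappa|-2}{|\kappa|+2},\qquad z_0^2=0.54\,h\,d^2 .
\tag{4}
$$

Note that $z_0^2$ has the sign of $h$. The weight $\chi$ is 0.70 at 1 TeV and stays between 0.70 and 1 for larger masses.

The collider condition adopted in Ref. [4] is $|\delta_{L,R}|\le[1+(1.3\,{\rm TeV}/m_{Z'})^2]\,m_{Z'}/(3\,{\rm TeV})$. For $m_{Z'}\ge1$ TeV it implies $|d|\le1.8$ and $|z_0|\le0.51$. Since Eq. (4) is a convex combination,

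$$
|z_A|\le\max(|z_V|,\,0.51),\qquad z_Az_V\ge0 ,
\tag{5}
$$

where the second relation follows from $|\rho_R|<|\rho_L|$. It thus suffices to bound $z_V$.

## III. Sum rule for $\pi^0$ emission

### A. Amplitude relations

Any $b\to sq\bar q$ Hamiltonian has only $\Delta I=0$ and $\Delta I=1$ parts. The latter creates an $s$ quark and the pair $(u\bar u-d\bar d)/2$. This pair cannot close into a loop, because its flavor trace vanishes. Neglecting diagrams forbidden by the Okubo–Zweig–Iizuka (OZI) rule, there are four ways to connect the flavor lines:

- The $q\bar q$ pair forms one meson, and $s$ joins the spectator. We call this amplitude $n$.
- The $s\bar q$ pair forms one meson, and $q$ joins the spectator. We call it $k$.
- The quark $q$ annihilates the spectator, and $s\bar q$ becomes two mesons. We call it $a$.
- The $s$ quark annihilates a strange spectator. This contributes to none of the amplitudes in Eqs. (6)–(9).

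Denoting the entire $\Delta I=0$ amplitude by $P$, we have

$$
\begin{aligned}
\mathcal A_{K^-\pi^+}&=P+\tfrac12W,&\sqrt2\,\mathcal A_{K^-\pi^0}&=P+\tfrac12U,\\
\mathcal A_{\bar K^0\pi^-}&=P-\tfrac12W,&-\sqrt2\,\mathcal A_{\bar K^0\pi^0}&=P-\tfrac12U,\\
W&=k-a,&U&=2n+k+a .
\end{aligned}
\tag{6}
$$

The first two lines follow from isospin alone.

All four amplitudes are unchanged under

$$
(n,k,a)\to(n+t,\;k-t,\;a-t)
\tag{7}
$$

for any complex $t$. No set of $B\to K\pi$ measurements can therefore determine $n$.

This degeneracy matters for a $Z'$ with $|\delta_R|\gg|\delta_L|$, as in the benchmarks of Ref. [4]. Factorization [18] and the evolved coefficients of Sec. II give

$$
\frac{k_{Z'}}{n_{Z'}}\simeq-\frac{2m_K^2}{m_b(m_s+m_q)}\,\frac{C_8+C_7/3}{C_7+C_8/3}\,\frac{f_KF^{B\pi}}{f_\pi F^{BK}}\simeq-1.45\times0.83\times0.90\simeq-1.1 .
$$

A partial cancellation of this kind is already visible in Eq. (3.7) of Ref. [5]. The sensitivity of $B\to K\pi$ then depends on how close $a_{Z'}/n_{Z'}$ is to $-1$. That ratio is chirally enhanced and cannot be computed reliably.

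The $K\eta'$ modes remove the degeneracy. Write $\eta'=\eta_q\sin\theta+\eta_s\cos\theta$, with $\theta=39.3^\circ$ [19]. The $\eta_q$ component receives $(k+a)/\sqrt2$. The $\eta_s$ component receives only $a$, through creation of an $s\bar s$ pair. In the nonet limit, meaning flavor SU(3) together with the OZI rule,

$$
\mathcal A_{K^-\eta',\,\bar K^0\eta'}=P'\pm\tfrac12X,\qquad X=\alpha k+\beta a,
\tag{8}
$$

where $\alpha=\sin\theta/\sqrt2=0.448$ and $\beta=\alpha+\cos\theta=1.222$. The isoscalar amplitude $P'$ is independent of $P$. In particular, it contains the flavor-singlet QCD penguin, to which we do not apply the OZI rule.

Using $2X=(\alpha+\beta)(k+a)-(\beta-\alpha)W$ to eliminate $k+a$ from $U$, we obtain the sum rule

$$
\boxed{\;\sqrt2\,\mathcal A_{\bar B_s\to\eta_s\pi^0}=n=\frac U2-\frac{X+\tfrac12(\beta-\alpha)W}{\alpha+\beta}\;}
\tag{9}
$$

It holds in the nonet limit for operators of any chirality, color structure and weak phase, and it involves no expansion in $1/m_b$.

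The same derivation applies to $\bar B\to\bar K^*\pi$, with $X=\mathcal A_{\phi K^-}-\mathcal A_{\phi\bar K^0}$. Since $\phi=s\bar s$, one then has $(\alpha,\beta)=(0,1)$ and $n=\sqrt2\,\mathcal A_{\bar B_s\to\phi\pi^0}$.

### B. Relation among rates

For amplitudes $A$ and $B$ with $CP$ conjugates $\bar A$ and $\bar B$, define

$$
\langle A,B\rangle=\tfrac12{\rm Re}\,(A^*B+\bar A^*\bar B).
$$

Then $\|A\|^2=\langle A,A\rangle$ is the $CP$-averaged rate $\Gamma$. With $\hat P=P/\|P\|$ and $\hat P'=P'/\|P'\|$, Eqs. (6) and (8) give exactly

$$
\begin{aligned}
U_\parallel&\equiv\langle\hat P,U\rangle=\frac{\Gamma_{K^-\pi^0}-\Gamma_{\bar K^0\pi^0}}{\|P\|},\\
W_\parallel&\equiv\langle\hat P,W\rangle=\frac{\Gamma_{K^-\pi^+}-\Gamma_{\bar K^0\pi^-}}{2\|P\|},\\
X_\parallel&\equiv\langle\hat P',X\rangle=\frac{\Gamma_{K^-\eta'}-\Gamma_{\bar K^0\eta'}}{2\|P'\|}.
\end{aligned}
\tag{10}
$$

Projecting the sum rule onto $\hat P$ yields

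$$
n_\parallel\equiv\langle\hat P,n\rangle=\tfrac12U_\parallel-0.232\,W_\parallel-0.599\,(X_\parallel+r),
\tag{11}
$$

where $r=\langle\hat P,\alpha k+\beta a\rangle-\langle\hat P',X\rangle$. This one remainder contains all nonet breaking and any misalignment between $P$ and $P'$.

### C. Numerical evaluation

We measure amplitudes in units of $1.078\times10^{-8}$ GeV, which corresponds to a $B^0\to K\pi$ branching fraction of $10^{-6}$. The inputs are listed in Table I.

To obtain $\Gamma$, we divide the charged modes by the lifetime ratio 1.076 and the $\eta'$ modes by the phase-space ratio 0.967. Most of the measurements assume equal production of charged and neutral $B$ pairs, whereas $f_{+-}/f_{00}=1.05\pm0.03$ [16]. We therefore also divide the charged modes by 1.025 and the neutral modes by 0.975.

**Table I.** $CP$-averaged inputs, from Ref. [20] for $K\pi$ and Ref. [16] for $K\eta'$.

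| Mode | $10^6\,\mathcal B$ | $\Gamma$ |
|---|---|---|
| $K^-\pi^0$ | $13.2\pm0.4$ | $11.97\pm0.36$ |
| $\bar K^0\pi^0$ | $10.1\pm0.4$ | $10.36\pm0.41$ |
| $K^-\pi^+$ | $20.0\pm0.4$ | $20.51\pm0.41$ |
| $\bar K^0\pi^-$ | $23.9\pm0.6$ | $21.67\pm0.54$ |
| $K^-\eta'$ | $68.9\pm2.3$ | $64.6\pm2.2$ |
| $\bar K^0\eta'$ | $65.0\pm2.8$ | $68.9\pm3.0$ |

Sums of rates give $\|P\|^2=21.1-\|W\|^2/4$ and $\|P'\|^2=66.8-\|X\|^2/4$. Hence $\|P\|=4.55$ and $\|P'\|=8.1$ to within 2%, even for isovector amplitudes as large as $\|W\|=2$ and $\|X\|=3$. Equation (10) then gives

$$
U_\parallel=0.35\pm0.12,\qquad W_\parallel=-0.13\pm0.07,\qquad X_\parallel=-0.27\pm0.23 .
\tag{12}
$$

We assign three further errors.

*Production fractions.* A common relative shift $\epsilon$ between charged and neutral rates changes $n_\parallel$ by only $0.70\,\epsilon$, because the terms in Eq. (11) partly compensate. We assign $\pm0.05$, which also allows for inputs that already include the correction.

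*Strong isospin breaking.* The $\pi^0$-$\eta$ and $\pi^0$-$\eta'$ mixing angles are 0.017 and 0.004 [21], and $\|\mathcal A_{K\eta}\|\simeq1.35$ [20]. Mixing thus shifts $U/2$ by at most $\sqrt2\,(0.017\times1.35+0.004\times8.1)=0.08$. We take this as the error.

*Nonet breaking and misalignment.* The alignment of $P$ and $P'$ can be checked with data. The amplitudes $\sqrt2\mathcal A_{K^-\pi^0}$ and $\mathcal A_{K^-\eta'}$ contain the same sum of tree amplitudes, with weights 1 and $\alpha$. The $CP$-odd part of this sum has magnitude about 0.8 (see Sec. IV).

The measured $CP$ asymmetries of these two modes are $0.027\pm0.012$ and $0.004\pm0.011$ [20]. They correspond to strong phases of $0.08\pm0.04$ and $0.04\pm0.12$ rad relative to the tree sum, consistent with alignment. At the upper limit found below, $|X_\parallel+r|$ is between about 0.6 and 0.9. We take $r=0\pm0.2$, which represents 20–30% breaking. This is an estimate, and we show below how the result depends on it.

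Adding the errors in quadrature gives

$$
n_\parallel=0.37\pm0.15_{\rm exp}\pm0.05\pm0.08\pm0.12=0.37\pm0.21 .
\tag{13}
$$

## IV. $Z'$ contributions to rare nonleptonic $\bar B_s$ decays

### A. Limit on the coupling

The emission amplitude has the form

$$
n=n_0(1+z_V)-c\,e^{-i\gamma},
\tag{14}
$$

where $\gamma\simeq65^\circ$ is the angle between $\lambda_u$ and $-\lambda_t$, and $c$ is the color-suppressed tree amplitude. With $f_\pi=130$ MeV, $F^{BK}=0.332$ [22] and $|\lambda_t|=0.041$, the factor $G_F(m_B^2-m_K^2)f_\pi F^{BK}|\lambda_t|/\sqrt2$ equals 37.5 in our units. Thus

$$
n_0=37.5\times\tfrac32|a_9-a_7|=0.55,\qquad c=37.5\,|\lambda_u/\lambda_t|\,a_2=0.77\,a_2 .
$$

We assign a 10% error to the color-allowed amplitude $n_0$. For the poorly known $a_2$ we take ${\rm Re}\,a_2=0.35\pm0.20$ and ${\rm Im}\,a_2=0\pm0.4$.

The direction of $P$ follows from $\bar B^0\to K^-\pi^+$. Split each amplitude into $A_\pm=(A\pm\bar A)/2$. The color-allowed tree amplitude is $T\simeq0.77\times0.90=0.69$, so this mode has $A_-=iT\sin\gamma=0.63i$. Its $CP$ asymmetry of $-0.083$ [20] then fixes

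$$
|{\rm Im}A_+|=\frac{0.083\times20.5}{2\times0.63}=1.35,\qquad {\rm Re}A_+=\sqrt{20.5-0.63^2-1.35^2}=4.3 .
$$

For the sign of ${\rm Re}A_+$ we take the one predicted by factorization [18].

Since $P=\mathcal A_{K^-\pi^+}-W/2$ and $\bar K^0\pi^-$ has a negligible tree part, we find $\hat P_+\simeq0.95\pm0.30i$ and $\hat P_-\simeq0.07i$. We allow a further $10^\circ$ for the effect of $W_+$ and for the strong phase between $T$ and $n_0$, and adopt ${\rm Re}\,\hat P_+=0.93\pm0.06$. The projection of the tree term is

$$
\langle\hat P,ce^{-i\gamma}\rangle=0.34\,{\rm Re}\,c\pm0.13\,{\rm Im}\,c=0.09\pm0.07 .
$$

Equation (14) therefore becomes

$$
n_\parallel=(0.51\pm0.06)(1+z_V)-(0.09\pm0.07).
\tag{15}
$$

The SM value, 0.42, agrees with Eq. (13). The one-sided 95% limits on $z_V$ solve

$$
|0.51(1+z_V)-0.46|=1.645\sqrt{0.214^2+0.07^2+0.06^2(1+z_V)^2}.
$$

Together with Eq. (5), they give

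$$
-0.83\le z_V\le0.70,\qquad -0.83\le z_A\le0.70 .
\tag{16}
$$

The largest enhancements in Ref. [4] occur at $z_V=2.3$ and $z_A=1.9$, where Eq. (15) gives $n_\parallel\simeq1.6$. Given the $K\pi$ data, Eq. (11) would then require $X_\parallel+r\simeq-2.3$. For $r=0$ this means

$$
\Gamma_{K^-\eta'}/\Gamma_{\bar K^0\eta'}\simeq0.57,
$$

whereas Table I gives $0.94\pm0.05$. To reconcile the two, $r$ would have to account for nearly 90% of the required value.

The vector version of the sum rule provides a weaker check that involves neither the $\eta'$ nor mixing. In units of $10^{-6}$, the $K^*\pi$ branching fractions are $6.8\pm0.9$, $3.3\pm0.6$, $7.5\pm0.4$ and $10.1\pm0.8$, in the order of Table I. Those of $\phi K^-$ and $\phi\bar K^0$ are $8.8\pm0.7$ and $7.3\pm0.7$ [20].

The same steps give $(U_\parallel,W_\parallel,X_\parallel)=(0.98,-0.26,0.09)$ and $n_\parallel=0.53\pm0.26_{\rm exp}$. Since the $B\to K^*$ and $B\to K$ form factors are similar, one expects about 0.4 in the SM and about 1.4 for $z_A=1.9$.

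### B. Limit on the rates

Each $\bar B_s$ amplitude is proportional to $1+z-\xi e^{-i\gamma}$, where $\xi$ is its tree-to-penguin ratio. As in Ref. [4], we neglect $\pi^0$-$\eta^{(\prime)}$ mixing and electroweak-penguin annihilation in these decays. Estimates of $\xi$ vary widely, especially for the $\eta'$ modes, so we let it be any complex number.

Set $y=1+z$. The $CP$-averaged rate is proportional to $y^2\sin^2\gamma+|\xi-y\cos\gamma|^2$. In terms of $\tau=(\xi-\cos\gamma)/\sin\gamma$, the enhancement over the SM is

$$
R=\frac{y^2+|\tau-z\cot\gamma|^2}{1+|\tau|^2}=\frac{|Mv|^2}{|v|^2},\qquad
M=\begin{pmatrix}y&0\\-z\cot\gamma&1\end{pmatrix},\quad v=\begin{pmatrix}1\\ \tau\end{pmatrix}.
$$

The supremum of $R$ over $\xi$ is $\sigma^2$, where $\sigma$ is the larger singular value of $M$. We have $\det M=y$ and ${\rm tr}\,M^TM=2y+z^2/\sin^2\gamma$, so that $\sigma-y/\sigma=|z|/\sin\gamma$. Solving for $\sigma$ gives the sharp bound

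$$
R\le\frac14\left[\frac{|z|}{\sin\gamma}+\sqrt{\frac{z^2}{\sin^2\gamma}+4(1+z)}\;\right]^2 .
\tag{17}
$$

Over the range in Eq. (16), the right-hand side is largest at $z=0.70$. Hence

$$
\boxed{\;R_{\eta\pi^0},\;R_{\eta'\pi^0},\;R_{\phi\pi^0}\le3.0\quad(95\%\ {\rm CL})\;}
\tag{18}
$$

Time integration with $\Delta\Gamma_s\neq0$ reweights $|A_+|^2$ and $|A_-|^2$. This is equivalent to shifting $\gamma$ by about $1.4^\circ$ and changes the limit by about 1%. Dropping the error on $r$ would lower the limit to 2.7, and doubling that error would raise it to 4.1.

### C. Electroweak-singlet $Z'$

For a $Z'$ that is neutral under the SM gauge group, SU(2)$_L$ invariance implies $\delta_L\simeq0$ [9]. The $\rho^0$ modes depend on $\delta_L+\delta_R$ and $a_9+a_7$, so they are then controlled by the same parameters as the $\pi^0$ modes. In particular, $\eta^{(\prime)}\rho^0$ has $z=-1.04\,z_V$.

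The measured $\mathcal B(\bar B_s\to\phi\rho^0)$ [23] was found in Ref. [4] to allow $\rho_L(\delta_L+\delta_R)\in[-0.99,-0.71]$ or $[-0.23,0.048]$, for $\rho_R=0.1\rho_L$, $m_{Z'}=1$ TeV and $\eta_{\rm QCD}=1$. For $\delta_L=0$ these windows become

$$
z_A\in[1.33,\,1.85]\qquad\text{or}\qquad z_A\in[-0.09,\,0.43].
$$

Equation (16) excludes the first. In the second, $|d|\le0.9$ gives $|z_0^2|\le0.065$, and Eq. (4) then yields

$$
z_V^2\le\frac{z_A^2+0.30\times0.065}{0.70}.
$$

Since $z_V$ and $z_A$ have the same sign, it follows that $-0.20\le z_V\le0.54$. Equation (17) now gives the last column of Table II. Like the $\rho^0$ entries of Ref. [4], this column relies on the central SM value of the $\phi\rho^0$ amplitude used there.

**Table II.** Largest enhancement factors. The limits in the last two columns allow any value of $\xi$ in the listed mode.

| Mode | Ref. [4] | Any $\delta_{L,R}$ | Singlet $Z'$ |
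|---|---|---|---|
| $\eta\pi^0$ | 12 | 3.0 | 2.5 |
| $\eta'\pi^0$ | 2.0 | 3.0 | 2.5 |
| $\phi\pi^0$ | 9.1 | 3.0 | 2.1 |
| $\eta\rho^0$ | 2.7 | – | 1.5 |
| $\eta'\rho^0$ | 1.9 | – | 1.5 |

The $\eta'\pi^0$ entry of Ref. [4] is small because the amplitude adopted there is tree dominated. With that amplitude, Eq. (16) reduces the entry from 2.0 to 1.2.

Finally, suppose that $\rho_R=0$, so that nothing cancels in mixing. We can then allow $\rho_L$ to have any phase. Equation (4) gives $|z_V|=|z_A|=|z_0|\le0.26$ for a singlet $Z'$. The SM amplitude satisfies $\|1-\xi e^{-i\gamma}\|\ge\sin\gamma$, so the triangle inequality gives

$$
R\le(1+|z_0|/\sin\gamma)^2\le1.7
$$

for all three $\pi^0$ modes. This case needs no input from the sum rule.

## V. Conclusions

We have derived a sum rule that isolates the $\pi^0$-emission amplitude in $b\to s$ decays from $B\to K\pi$ and $B\to K\eta'$ data. It removes a degeneracy of $B\to K\pi$ that can hide a $Z'$ with right-handed light-quark couplings. Combined with $B_s$ mixing, it limits the enhancement of $\bar B_s\to(\eta,\eta',\phi)\pi^0$ to a factor of 3, however precisely the mixing contributions cancel. This replaces the order of magnitude found in Ref. [4]. For couplings without a new phase, it also improves on the hadronic limit of about 5 in Ref. [7], and it needs no model of annihilation.

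The numerical limit rests on factorization of color-allowed amplitudes, the standard sign of the QCD penguin, and the stated estimates of $a_2$ and of flavor breaking. It does not cover a $Z'$ that has both a new $CP$ phase and a cancellation in mixing, although the amplitude sum rule remains valid in that case.

The experimental error is dominated by the ratio of the two $B\to K\eta'$ rates, which Belle II can improve. An observed enhancement well above 3 in any of the three $\pi^0$ modes would point to a new $CP$ phase or to physics beyond a single heavy $Z'$.
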